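# A short proof of the Bedford–Diller golden mean theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedford and Diller proved that, for $a<0$ and $a\ne-1$, the golden mean subshift models the nonwandering dynamics of the birational map
$$f(x,y)=\Big(y\,\frac{x+a}{x-1},\ x+a-1\Big).$$
We give a short, self-contained proof using one-variable calculus. For two orbits with the same itinerary, the quantity $|\log(x/\tilde x)|-|\log(y/\tilde y)|$, taken with the sign of $x$, never decreases. This one inequality replaces the intersection theory, the Lefschetz formula and the area estimates of the original proof.

## 1. Results

Fix $a<0$, $a\neq-1$, and put
$$b=-a,\qquad c=1+b,\qquad l=\min(1,b),\qquad h=\max(1,b),\qquad g(x)=\frac{x-b}{x-1}.$$
Thus $0<l<h<c=l+h$. Let $T=(\mathbb R\cup\{\infty\})^2$ and $\omega=(\infty,\infty)$. Points of $\mathbb R^2$ are called *finite*.

An *orbit* is a sequence $p_n=(x_n,y_n)\in T$, indexed by an interval of integers, such that
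$$x_{n+1}=y_n\,g(x_n),\qquad y_{n+1}=x_n-c. \tag{1}$$
Here $x_{n+1}$ is arbitrary if the product has the form $0\cdot\infty$. This happens only at the indeterminacy points $(1,0)$ and $(b,\infty)$. So (1) says that $(p_n,p_{n+1})$ lies in the closure of the graph of $f$.

Following [BD], set
$$R_0=[l,\infty]\times[-\infty,-l],\qquad R_1=[-\infty,0]\times[0,\infty].$$
In $T$ these rectangles meet only at $\omega$.

A *word* is a sequence of 0's and 1's without the block 11. Let $\Sigma$ be the space of bi-infinite words and $\sigma$ the shift. For any word $w$ put
$$D(w)=\{n: w_n=w_{n+1}=0\}.$$
We say that $w$ *alternates* if $D(w)=\emptyset$. Let $\Sigma'$ be the set of $w\in\Sigma$ for which neither $(w_n)_{n\le0}$ nor $(w_n)_{n\ge0}$ alternates. Let $w_*\in\Sigma$ be the word with $D(w_*)=\{0\}$.

A *$w$-orbit* is an orbit with $p_n\in R_{w_n}$ for all $n$, where the constant orbit $\omega$ is allowed only if $w$ alternates. Let $R(w)$ be the set of points $p_0$ of $w$-orbits, and let $\Omega=\bigcup_{w\in\Sigma}R(w)$. The appendix checks that this agrees with the other descriptions of $R(w)$ in [BD].

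The main theorem is [BD, Theorem 8.1], together with the stronger form stated in the introduction of that paper.

**Theorem 1.**

(a) *For $w\in\Sigma'$ the set $R(w)$ is a single point, and $R:\Sigma'\to\Omega\cap\mathbb R^2$ is a homeomorphism.*

(b) *More generally, $R(w)$ is a single point for every $w\in\Sigma$ that is not a shift of $w_*$. The two alternating words give $\omega$, and $R(w_*)=[l,h]\times\{\infty\}$.*

(c) *If $w\in\Sigma$ and $(b,\infty)\notin R(w)$, then $fR(w)=R(\sigma w)$.*

We also prove its companions. The first is the theorem on "uniform s-arcs" [BD, Theorem 7.1]. Put $\varepsilon=\operatorname{sign}(b-1)$.

**Theorem 2.** *Suppose that $w=(w_n)_{n\ge0}$ does not alternate. Then $R(w)\cap\mathbb R^2$ is a Lipschitz graph, over $y\le-l$ if $w_0=0$ and over $x\le0$ if $w_0=1$. Almost everywhere on it,*
$$0\le-\varepsilon\frac{dx}{dy}\le\frac{x-l}{|y|}\quad(w_0=0),\qquad\qquad 0\le-\varepsilon\frac{dy}{dx}\le\frac{y}{l-x}\quad(w_0=1).$$

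The second is [BD, Theorem 9.6]. A point is *wandering* if it has a neighbourhood $U$ such that no $f^n$ with $n\ne0$, where defined, sends a point of $U$ into $U$. Let $\mathcal B_\pm$ be the set of points near which all $f^{\pm n}$, $n\geq 1$, are defined and converge uniformly to $\omega$.

**Theorem 3.** *The nonwandering set in $T$ is*
$$\Omega\cup\{x=\infty\}\cup\{y=\infty\}=T\setminus(\mathcal B_+\cup\mathcal B_-).$$
*Periodic points are dense in $\Omega\cap\mathbb R^2$.*

The last concerns the complexified map. Its second assertion is from [BD, §6]. Its first assertion is not stated in [BD].

**Theorem 4.** *Every point of $\mathbb C^2\setminus\mathbb R^2$ is wandering. Every periodic point in $\mathbb P^1(\mathbb C)^2$ other than $\omega$ lies in $\Omega\cap\mathbb R^2$ and is a saddle.*

### Previous work

The family was investigated by Abarenkova et al. [A]. The only earlier proof of Theorem 1 that I know is in §§1–8 of [BD]; that work is surveyed in [Be, Di]. The proof has four stages.

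1. Complex intersection theory gives a product structure on the rectangles of finite words, and invariant cone fields.
2. The Lefschetz formula, with a multiplicity computation at $\omega$, handles periodic words.
3. An invariant area form handles words whose alternating blocks have bounded length.
4. A delicate comparison of areas and slopes near the parabolic point $\omega$ handles words with arbitrarily long alternating blocks.

That proof is written for $a<-1$, and the changes for $-1<a<0$ are outlined in [BD, §11]. Later work on related maps also uses complex methods: intersection theory in [BD2], and the Kobayashi metric in [BDGL].

### What is new

The new ingredient is Lemma 1. It replaces all four stages and treats both parameter ranges at once. Section 2 is the whole proof of Theorem 1, and it uses no result from the literature. The later sections prove the companion theorems. We do not revisit the applications to entropy and currents in [BD].

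The rectangles, the crossing argument in Lemma 4 and the trapping regions in §4 come from [BD, §§1–2]. The end of the proof of Lemma 2 is an exact version of the argument for [BD, Theorem 1.3]. Lyapunov functions of pairs of points are due to Lewowicz [L]. Inequality (4) below is the one-dimensional case of Birkhoff's contraction of the Hilbert metric [Bi].

## 2. Proof of Theorem 1

### Three observations

**Symmetry.** Since $g(c-x)=1/g(x)$, the involution $\tau(x,y)=(-y,-x)$ turns orbits into time-reversed orbits. It preserves $R_0$ and $R_1$. So every statement about the future has a mirror image about the past.

**Compactness.** An orbit containing $\omega$ is constant. Every other $w$-orbit satisfies
$$x_n\in[l,h],\quad [c,\infty],\quad [-\infty,0]\qquad\text{according as}\qquad w_nw_{n+1}=00,\quad01,\quad10. \tag{2}$$
For finite $x_n$ this follows from $y_{n+1}=x_n-c$. In the case 00 we cannot have $x_n=\infty$, because $(\infty,y)\mapsto(y,\infty)$.

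Thus excluding $\omega$ amounts to the closed condition that $x_n\in[l,h]$ for $n\in D(w)$. Hence, if words $w^j$ converge letter by letter to $w$, any sequence of $w^j$-orbits has a subsequence converging pointwise to a $w$-orbit.

**Nonvanishing.** If $p_0,\dots,p_N$ is a $w$-orbit in $\mathbb R^2$ with $w_0=w_N=0$, then
$$\text{no coordinate vanishes, and }x_n\notin\{0,l,h,c\}\text{ for }n<N. \tag{3}$$
Indeed, a visit to $R_1$ at time $n$ lies between two visits to $R_0$. So $x_n=y_{n-1}g(x_{n-1})\ne0$ by (2), and $y_n\ne0$ because $x_{n+1}\ne0$. The second assertion then follows from (1).

### The monotone quantity

For two $w$-orbits $(p_n)$ and $(\tilde p_n)$ with finite nonzero coordinates, put
$$\xi_n=\Big|\log\frac{x_n}{\tilde x_n}\Big|,\qquad \eta_n=\Big|\log\frac{y_n}{\tilde y_n}\Big|,\qquad \Lambda_n=(-1)^{w_n}(\xi_n-\eta_n).$$
Let $J_n$ be the interval between $x_n$ and $\tilde x_n$, and let $\theta=(h-l)/c\in(0,1)$.

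**Lemma 1.** $\displaystyle \Lambda_{n+1}-\Lambda_n\ \ge\ (1-\theta)\,\delta_n$, *where* $\displaystyle\delta_n=\int_{J_n}\frac{c\,dt}{|t(t-c)|}$.

*Proof.* By (1) and (2), $J_n$ lies in $(l,h)$, $(c,\infty)$ or $(-\infty,0)$. Put
$$\gamma_n=\Big|\log\frac{g(x_n)}{g(\tilde x_n)}\Big|=\int_{J_n}\frac{(h-l)\,dt}{|(t-l)(t-h)|}.$$
In the variable $s=2t/c-1$, the ratio of the integrand of $\gamma_n$ to that of $\delta_n$ is $\theta\,|s^2-1|/|s^2-\theta^2|$. This is at least $1/\theta$ for $|s|<\theta$, and at most $\theta$ for $|s|>1$. Therefore
$$\gamma_n\ge\delta_n/\theta\ \text{ if }w_nw_{n+1}=00,\qquad \gamma_n\le\theta\delta_n\ \text{ otherwise}. \tag{4}$$

The first equation of (1) gives the triangle inequalities
$$|\xi_{n+1}-\eta_n|\le\gamma_n\le\xi_{n+1}+\eta_n .$$
Also $\xi_n=\int_{J_n}dt/|t|$, and the second equation of (1) gives $\eta_{n+1}=\int_{J_n}dt/|t-c|$. Partial fractions now give the middle column of this table, and the last column follows.

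| $w_nw_{n+1}$ | $\delta_n$ | $\Lambda_{n+1}-\Lambda_n$ |
|---|---|---|
| 00 | $\xi_n+\eta_{n+1}$ | $(\xi_{n+1}+\eta_n)-\delta_n\ \ge\ \gamma_n-\delta_n$ |
| 01 | $\eta_{n+1}-\xi_n$ | $\delta_n-(\xi_{n+1}-\eta_n)\ \ge\ \delta_n-\gamma_n$ |
| 10 | $\xi_n-\eta_{n+1}$ | $\delta_n+(\xi_{n+1}-\eta_n)\ \ge\ \delta_n-\gamma_n$ |

By (4), each right-hand side is at least $(1-\theta)\delta_n$. ∎

### Alternating tails

**Lemma 2.** *Let $(p_n)_{n\ge0}$ be a $w$-orbit.*

(i) *If $p_0$ is $(\infty,t)$ or $(t,\infty)$ with real $t\le0$, then $w$ alternates.*

(ii) *If $p_0$ is finite, then it determines both the orbit and $w$, and one of the following holds:*

- *$D(w)$ is infinite and all $p_n$ are finite;*
- *$D(w)$ has a largest element $k$, the points $p_0,\dots,p_k$ are finite, and $x_k=1$.*

*Proof.* (i) The orbit runs $(\infty,t)\mapsto(t,\infty)\mapsto(\infty,t-c)\mapsto\cdots$, so no $x_n$ lies in $[l,h]$.

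(ii) Note that $(1,0)\notin R_0\cup R_1$. If $p_{k+1}$ is the first point at infinity, then $x_k=1$ and $p_{k+1}=(\infty,-b)$. Then $k=\max D(w)$, by (2) and (i). Whether or not it leaves $\mathbb R^2$, the orbit meets neither an indeterminacy point nor $\omega$. So $p_0$ determines the orbit and the word.

It remains to exclude an orbit in $\mathbb R^2$ with word $0101\ldots$. Write $p_{2j}=(X_j,-Y_j)$. Then $X_j,Y_{j+1}\ge c$, and (1) becomes
$$Y_{j+1}-c=Y_j\,g(X_j),\qquad X_j-c=X_{j+1}\,g(Y_{j+1}). \tag{5}$$
The second equation says that
$$X_{j+1}-X_j=-c+(b-1)\frac{X_{j+1}}{Y_{j+1}-1}.$$
If $b<1$, this contradicts the positivity of all $X_j$.

If $b>1$, then $g(X_j)<1$, so $Y_{j+1}<Y_j+c$ and $\sum1/Y_j=\infty$. By (5),
$$\frac{X_{j+1}}{Y_{j+1}}=\frac{X_j}{Y_j}\,q(X_j)\,q(Y_{j+1}),\qquad q(t)=\frac{t-c}{t\,g(t)}=\frac{t-c}{t-b}\Big(1-\frac1t\Big).$$
Since $0\le q(t)\le1-1/t$ for $t\ge c$, we get $X_j/Y_j\to0$. Thus $X_{j+1}-X_j\to-c$, again a contradiction. ∎

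### Two points with the same future

**Lemma 3.** *Let $w=(w_n)_{n\ge0}$ with $w_0=0$. Distinct finite points $(x,y)$ and $(\tilde x,\tilde y)$ of $R(w)$ satisfy*
$$|\log(x/\tilde x)|<|\log(y/\tilde y)|.$$

*Proof.* Let $k=\sup D(w)\le\infty$. By Lemma 2 and (3), Lemma 1 applies to the two orbits up to time $k$.

Suppose that $\Lambda_0\ge0$. The points are distinct, so $x\ne\tilde x$. Hence $\delta_0>0$, and $k\ge1$ by Lemma 2. Lemma 1 gives $0<\Lambda_1\le\Lambda_2\le\cdots$.

If $k<\infty$, then $x_k=\tilde x_k=1$, so $\Lambda_k\le0$. This is a contradiction.

If $k=\infty$, then for each of the infinitely many positive $n\in D(w)$ we have
$$\Lambda_1\le\Lambda_n\le\xi_n\le\log(h/l)\qquad\text{and}\qquad\delta_n\ge\xi_n\ge\Lambda_1 .$$
So the nondecreasing sequence $(\Lambda_n)$ is bounded, yet it increases infinitely often by at least $(1-\theta)\Lambda_1$. This is also a contradiction. ∎

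### Existence

**Lemma 4.** *Let $w_0\dots w_N$ be a word with $w_0=w_N=0$, and let $s,t\in[l,\infty)$. There is a $w$-orbit in $\mathbb R^2$ with $y_0=-s$ and $x_N=t$.*

*Proof.* Call a path $[0,1)\to R_0\cap\mathbb R^2$ a *crossing* if along it $x$ starts at $l$ and tends to $+\infty$. The half-line $y=-s$, $x\ge l$ is a crossing, and every crossing meets $x=t$. So it suffices to show that every crossing has a subpath carried to a crossing with itinerary 00, and another carried to a crossing with itinerary 010.

For 00, take a subpath, reversed if necessary, on which $x$ starts at $b$ and tends to $1$ through $(l,h)$. Along its image, the first coordinate $yg(x)$ runs from $0$ to $+\infty$. The second coordinate is $x-c\le-l$.

For 010, take the tail that starts at the last time $x=c$. Its image $(x',y')=(yg(x),x-c)$ lies in $R_1$, and $g(x')\ge l$ because $x'<0$. Along the second image, the first coordinate $(x-c)g(x')$ runs from $0$ to $+\infty$. The second coordinate is $x'-c<-l$.

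In both cases, the final image is a crossing from its last visit to $\{x=l\}$ onwards. ∎

### Conclusion of the proof

By Lemma 4 and compactness, $R(w)\ne\emptyset$ for every $w\in\Sigma$. For $p\in R(w)$ we have
$$p\in\mathbb R^2\iff w\in\Sigma'. \tag{6}$$
Indeed, "$\Rightarrow$" is Lemma 2(ii) and its mirror image. If $p\notin\mathbb R^2$, then either $p=\omega$ or Lemma 2(i) applies to $p$ or $\tau p$, so $w\notin\Sigma'$.

We prove (b) in three cases.

*Case 1: $D(w)$ has at least two elements.* Shift $w$ so that $0$ is an element of $D(w)$ but not the least one. Then $R(w)\subset\mathbb R^2$ by (6). Two distinct points of $R(w)$ would satisfy $\xi_0<\eta_0$ by Lemma 3, and $\eta_0<\xi_0$ by its mirror image. So $R(w)$ is one point. By Lemma 2(ii) and its mirror image there is only one $w$-orbit. Hence every $R(\sigma^nw)$ is one point.

*Case 2: $w=w_*$.* By (2) and (6), $R(w_*)\subset[l,h]\times\{\infty\}$. Conversely, for $t\in[l,h]$ the sequence
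$$\cdots\mapsto(t+c,\infty)\mapsto(\infty,t)\mapsto(t,\infty)\mapsto(\infty,t-c)\mapsto\cdots \tag{7}$$
with $p_0=(t,\infty)$ is a $w_*$-orbit.

*Case 3: $w$ alternates.* By (6), a $w$-orbit stays at infinity. If it is not constant, it has the form (7) with some $t\in[0,c)$. Then (2) forces $t=0$. But $(\infty,0),(0,\infty)$ has itinerary 11. So $R(w)=\{\omega\}$.

For (a), the set $G=\{(w,p):p\in R(w)\}\subset\Sigma\times T$ is compact, so its two projections are closed maps. By (6), the preimage of $\Sigma'$ under the first equals the preimage of $\Omega\cap\mathbb R^2$ under the second. Call this set $G'$. The restricted projections $G'\to\Sigma'$ and $G'\to\Omega\cap\mathbb R^2$ are therefore continuous, closed and onto. They are injective by Case 1 and Lemma 2(ii), respectively. So both are homeomorphisms, which proves (a).

Part (c) is immediate from the definition of $R(w)$. ∎

Expansiveness on $\Omega\cap\mathbb R^2$ [BD, Theorem 8.4] follows at once. Distinct points have different sets $D(w)$. So at some time one orbit has $x_n\in[l,h]$ while the other has $x_n\notin(0,c)$.

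## 3. Proof of Theorem 2

Let $w_0=0$. By Lemma 4 and compactness, $R(w)$ meets every line $y=-Y$ with $l\le Y<\infty$. The point of intersection is finite by Lemma 2(i) and unique by Lemma 3. Write it as $(X,-Y)$ with $X=\varphi(Y)$. Lemma 3 says that
$$Y\varphi(Y)\text{ increases and }\varphi(Y)/Y\text{ decreases}. \tag{8}$$
In particular, $\varphi$ is Lipschitz.

It remains to sharpen (8) to the stated slope bounds. If $D(w)=\{0\}$, then $\varphi\equiv1$ and they are trivial. Otherwise they follow by differentiation once we know that $\varepsilon X$ and $Z=Y(X-l)^{-\varepsilon}$ increase with $Y$.

Let $(\psi(t),-t)$ be the next point of the orbit in $R_0$, where $\psi$ is the graphing function of the shifted word. By (8) for $\psi$, the function
$$\chi(t)=\psi(t)(t-l)^{-\varepsilon}\qquad(t>l)$$
decreases if $b>1$ and increases if $b<1$. It suffices to show that $\varepsilon X$ and $Z$ are strictly monotone in $t$ in the same direction, since then so is $Y=Z(X-l)^\varepsilon$. We use induction on $\min D(w)$.

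If $w$ begins with 00, then (1) gives $X=c-t$ and $Z=\chi(t)$, as required.

If $w$ begins with 010, then $t>c$, and (5) gives $X=c+\psi(t)g(t)$ and $Y=(t-c)/g(X)$. The function $\varepsilon\psi$ is nondecreasing by induction, and $\varepsilon g$ is increasing. So $\varepsilon X$ increases with $t$. So does $Z$, because
$$\frac1Z=\frac1{t-c}+\chi(t)\,\frac{t-b}{t-c}\quad(b>1),\qquad Z=b(t-c)+\chi(t)\,\frac{t-c}{t-1}\quad(b<1).$$

Finally let $w_0=1$, and let $\psi$ again belong to the shifted word. By (1), $R(w)\cap\mathbb R^2$ consists of the points $(x,y)=(c-t,\psi(t)g(t))$ with $t\ge c$. This is a Lipschitz graph. Along it $\varepsilon y$ increases with $t$, and $y(l-x)^{-\varepsilon}=\chi(t)$. Differentiating gives the two bounds. ∎

## 4. Proof of Theorem 3

Non-alternating periodic words are dense in $\Sigma'$. By Theorem 1, periodic points are therefore dense in $\Omega\cap\mathbb R^2$, and this set is nonwandering. Three further facts complete the proof.

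**The lines at infinity are nonwandering.** Since the nonwandering set is closed, it suffices to treat orbits (7) with real $t\notin\{1,b\}+c\mathbb Z$. Along these, $f$ is a local homeomorphism.

Fix $k$ large. Lemma 4 gives orbits in $\mathbb R^2$ with word $(01)^j0$, with $y_0=t-kc$ and $x_{2j}=t+kc$. As $j\to\infty$ we have $x_0\to\infty$, by compactness and Lemma 2(ii). By symmetry, $y_{2j}\to\infty$.

These orbits thus start arbitrarily near $(\infty,t-kc)$, a forward image of $(\infty,t)$. They end arbitrarily near $(t+kc,\infty)$, a backward image. Extending them at both ends shows that $(\infty,t)$ and $(t,\infty)$ are nonwandering.

**Points of $\mathcal B_\pm$ are wandering.** A point $p\ne\omega$ of $\mathcal B_+$ has a neighbourhood disjoint from all its sufficiently late images. As $p$ is not periodic, a smaller neighbourhood is disjoint from all its images. Moreover $\omega\notin\mathcal B_+$, since otherwise this open set would contain other points at infinity, which are nonwandering. The case of $\mathcal B_-$ is symmetric.

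**Every finite point outside $\mathcal B_+\cup\mathcal B_-$ lies in $\Omega$.** Let $V=\{x<l,\ y<0\}\subset\mathbb R^2$. The complement of $R_0\cup R_1$ in $\mathbb R^2$ is $V\cup\tau V$.

An orbit starting in $V$ has $x_n,y_n<0$ for $n\ge1$. For $n\ge2$ put $m_n=\min(|x_{n-1}|,|x_n|)$. Then
$$|x_{n+1}|=(|x_{n-1}|+c)\frac{|x_n|+b}{|x_n|+1}\ \ge\ (m_n+1)\frac{m_n+l}{m_n+1}=m_n+l .$$
So $m_{n+1}\ge m_n$ and $m_{n+2}\ge m_n+l$. Thus $V$ is forward invariant and lies in $\mathcal B_+$. By symmetry, $\tau V$ is backward invariant and lies in $\mathcal B_-$.

Now let $p\notin\mathcal B_+\cup\mathcal B_-$ be finite. While its forward orbit stays in $\mathbb R^2$, it can enter neither $V$ nor $\tau V$, so it stays in $R_0\cup R_1$. The block 11 does not occur, since $x_n\le0$ gives $y_{n+1}<0$. If the orbit leaves $\mathbb R^2$, it continues as $(\infty,-b),(-b,\infty),\dots$, with itinerary $0101\ldots$. The past is symmetric, so $p\in\Omega$. ∎

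## 5. Proof of Theorem 4

Here we use arguments in place of logarithms of moduli. For $z\in\mathbb C\setminus\{0\}$ let $A(z)=|\arg z|\in[0,\pi]$. This function is continuous, and $A(zz')\ge A(z)-A(z')$. Put $\Phi(x,y)=A(x)+A(y)$. If $(x,y)$ and its image have finite nonzero coordinates, then
$$\Phi(f(x,y))-\Phi(x,y)\ \ge\ \Delta(x):=\big(A(x-c)-A(x)\big)-A(g(x)).$$
The bracket is the angle subtended at $x$ by $[0,c]$. The term $A(g(x))$ is the angle subtended by the smaller interval $[l,h]$. So $\Delta\ge0$, and $\Delta(x)>0$ for $x\notin\mathbb R$.

Let $p=(x,y)\in\mathbb C^2$ with $x\notin\mathbb R$ and $y\ne0$. Choose a neighbourhood $U$ on which the oscillation of $\Phi$ is less than $\inf_U\Delta$. If some iterate sent a point of $U$ into $U$, a generic nearby point would give an orbit from $U$ to $U$ with finite nonzero coordinates. Along it $\Phi$ would increase by at least $\inf_U\Delta$, which is impossible. So $p$ is wandering.

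If $x\notin\mathbb R$ and $y=0$, then $f^2$ is a local homeomorphism taking $p$ to the wandering point $(b(x-c),-c)$. So $p$ is again wandering. The case $y\notin\mathbb R$ follows by symmetry.

Now let $p\ne\omega$ have period $N$. Since $f^2$ translates the lines at infinity, $p\in\mathbb C^2$. Hence $p$ is real, and $p\in\Omega$ by Theorem 3. By Lemma 2 and (3), its orbit lies in the interiors of $R_0$ and $R_1$.

For a tangent vector $v$ at an interior point $(x,y)$ of $R_j$, put
$$\lambda(v)=(-1)^j\big(|v_x/x|-|v_y/y|\big).$$
Letting the two points in Lemma 1 merge gives $\lambda(Df\,v)\ge\lambda(v)$ along the orbit, strictly if $v_x\ne0$. If $v_x=0$ and $v\ne0$, then $(Df\,v)_x=g(x)v_y\ne0$. Thus $M=Df^{2N}(p)$ satisfies $\lambda(Mv)>\lambda(v)$ for all $v\ne0$.

By homogeneity and compactness, $\lambda(Mv)-\lambda(v)\ge\kappa|\lambda(v)|$ for some $\kappa>0$. Vectors with $\lambda(v)>0$ therefore grow exponentially, so $M$ has an eigenvalue of modulus greater than 1. By symmetry, so does $M^{-1}$. Hence $p$ is a saddle. ∎

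## Appendix: the other descriptions of $R(w)$

Bedford and Diller describe $R(w)$ in two further ways. We check directly that Theorem 1 holds for both, so that their comparison theorem [BD, Theorem 4.9] is not needed.

**Closures of open rectangles.** In [BD, §2], the rectangle of a finite word is the closure of $\bigcap_nf^{-n}(\operatorname{int}R_{w_n})$. For an infinite word one intersects these sets over its finite subwords. Call the result $R^\circ(w)$. Compactness gives $R^\circ(w)\subset R(w)$.

By (3), the orbits of Lemma 4 lie in the open rectangles when $s,t>l$. So $R^\circ(w)$ is nonempty, and it equals $R(w)$ whenever $R(w)$ is a point. Since $s>l$ is arbitrary, $R^\circ(w)$ also contains the whole arc of Theorem 2; when $w_0=1$, pull back once by $f$.

For $l<t<h$ and large $Y$, the orbit of $(t,-Y)$ follows (7) inside the open rectangles for any prescribed number of steps in both directions. So $R^\circ=R$ for the shifts of $w_*$ too.

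**Intersections of preimages.** In the introduction of [BD], for non-alternating $w\in\Sigma$, the rectangle is $\bigcap_nf^{-n}R_{w_n}\setminus\{\omega\}$. This set contains $R^\circ(w)=R(w)$, whether preimages are taken as proper or total transforms.

Conversely, let $p$ belong to it. If $p$ lies on only one orbit, that orbit is a $w$-orbit. Otherwise, up to symmetry, its forward orbit first meets an indeterminacy point at some time $k\ge0$. That point lies in $R_0\cup R_1$, so it is $(b,\infty)$.

The past of $(b,\infty)$ is unique and alternates, and its image $\{y=-1\}$ misses $R_1$. Hence $k=\min D(w)$. Then $(b,\infty)\in R(\sigma^kw)$: this is Theorem 1(b) if $D(w)=\{k\}$, and the mirror image of Lemma 2(ii) otherwise. Since that past is unique, $p\in R(w)$.
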